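# Cramér's theorem for projections of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an isotropic log-concave random vector in $\mathbb R^n$, such as a uniform point of an isotropic convex body. We prove that there is a unit vector $\theta$ for which $\mathbb P(\langle X,\theta\rangle\ge t)$ equals the standard Gaussian tail up to a factor $\exp O\big((1+t^2)/\sqrt n+t^4/n\big)$, for all $0\le t\le c\sqrt n$. Thus Cramér's estimate for sums of independent variables holds, up to the large deviation scale, for a suitable projection of every convex body. The range and the term $t^4/n$ are optimal. This is an asymptotically exact form of the recent solution of V. Milman's problem on subgaussian directions. In general the direction cannot be chosen at random. For random directions, we determine all quenched rate functions that convex bodies can produce at speed $n$.

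## 1. Introduction

Let $\xi_1,\dots,\xi_n$ be i.i.d. with mean zero, unit variance and a finite exponential moment, and let $\bar\Phi$ be the standard Gaussian tail. Cramér's theorem [8, 24] gives
$$\mathbb P\Big(\frac{\xi_1+\dots+\xi_n}{\sqrt n}\ge t\Big)=\bar\Phi(t)\exp O\Big(\frac{1+t^3}{\sqrt n}\Big),\qquad 0\le t\le c\sqrt n. \tag{1.1}$$
This estimate describes the projection of a product measure onto the diagonal at every scale, from central limit fluctuations to large deviations.

At the central limit scale, convexity can replace independence: most projections of an isotropic convex body are nearly Gaussian [15]. Gantert, Kim and Ramanan [11] studied the other end of the range, $t\asymp\sqrt n$, for $\ell^p$ balls. For $p>1$, almost every sequence of directions gives a large deviation principle (LDP) at speed $n$, with a rate function that depends on $p$. For $p=1$ the speed drops to $n/\sqrt{\log n}$, so (1.1) fails in typical directions. They asked what happens for more general measures, and how much of the classical theory of sums survives. We consider the following questions.

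> *Does every convex body have a projection that obeys (1.1) on its whole range? Which large deviation behavior is possible when the direction is chosen at random?*

The answers are as follows.

- **Theorem 2.1:** every isotropic log-concave vector has such a projection, with an error smaller than that of (1.1).
- **Corollary 2.3:** in these directions moderate deviations are Gaussian at all scales, and the rate function at speed $n$ is $w^2/2+O(w^4)$.
- **Theorem 2.4:** for random directions, the concavity imposed by the Brunn–Minkowski inequality is essentially the only restriction on the rate function.

We construct the direction by growing a vector from the origin to the unit sphere, keeping about $\sqrt n\log^2 n$ functionals under control. Each step is orthogonal to their gradients and avoids the directions in which certain exponential tilts have large variance. The second-order errors are then small. To cancel the third moment, we push a whole path joining two antipodal points and apply the intermediate value theorem.

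Sect. 2 states the results, and Sect. 3 collects cumulant estimates. Sect. 4 constructs the direction, and Sect. 5 derives its tails. Sect. 6 treats random directions, and Sect. 7 lists what remains open.

### 1.1. Relation to prior work

V. Milman asked whether every convex body has a subgaussian direction. After bounds with logarithmic losses [16, 12], this was settled by Letwin and Mikulincer [20]. They find $9n/10$ orthonormal directions whose tails lie between $e^{-Ct^2}$ and $2e^{-ct^2}$ for $1\le t\le c\sqrt n$. Lower bounds of this form hold very generally [17]. These results leave the constant in the exponent undetermined. Theorem 2.1 identifies it and bounds the relative error.

For typical directions, relative Gaussian approximation up to a small power of $n$ is due to Sodin [25] and to Eldan and Klartag [10]. Klartag [18] recently obtained the rate $C/n$ in Kolmogorov distance. By the example $p=1$ above, no theorem about typical directions can reach $t\asymp\sqrt n$. The results of [11] have been extended to projections of higher dimension [1, 21] and, in the annealed case, to measures satisfying an asymptotic thin shell condition [13].

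Our main external input is the recently proved Kannan–Lovász–Simonovits (KLS) inequality [4, 2]. We apply it only to polynomials of degree at most three. For the quadratic case see [7, 19], and for related cumulant bounds see [4]. The use of exponential tilts in convex geometry goes back to [14]. Moving orthogonally to a list of gradients while controlling second-order terms is an idea from discrepancy theory [3, 23], and it also appears in [26]. The Gaussian completion in (4.3) follows Lindeberg's method as used in [5].

### 1.2. Setup and notation

A random vector is *isotropic* if it has mean zero and covariance $I$. A convex body is isotropic if its uniform distribution is. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. The letters $c,C$ and the symbols $\lesssim,\asymp,O(\cdot)$ refer to absolute constants. The standard Gaussian density is $\varphi$.

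For a log-concave $X$, let $\Lambda(z)=\log\mathbb Ee^{\langle z,X\rangle}$. This function is lower semicontinuous, and it is smooth on the open convex set where it is finite. The *tilt at $z$* is the law of $X$ weighted by $e^{\langle z,x\rangle-\Lambda(z)}$. It is log-concave, with mean $a(z)=\nabla\Lambda(z)$ and covariance $A(z)=\nabla^2\Lambda(z)$.

A log-concave real variable $Y$ with mean $0$, variance $1$ and density $p$ satisfies (see [22, §5])
$$p\le 1,\qquad p\ge c\ \text{ on }[-c,c],\qquad \mathbb Ee^{c|Y|}\le2,\qquad \mathbb E|Y|\ge c. \tag{1.2}$$
For LDPs we follow [9].

## 2. Main results

### 2.1. Cramér directions

**Theorem 2.1.** *There are absolute constants $c,C>0$ with the following property. For every $n$ and every isotropic log-concave vector $X$ in $\mathbb R^n$, there is $\theta\in\mathbb S^{n-1}$ such that, for both signs and all $0\le t\le c\sqrt n$,*
$$\left|\log\frac{\mathbb P(\pm\langle X,\theta\rangle\ge t)}{\bar\Phi(t)}\right|\le C\Big(\frac{1+t^2}{\sqrt n}+\frac{t^4}{n}\Big). \tag{2.1}$$

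The proof occupies Sects. 3–5.

**Remark 2.2.** (a) The ratio in (2.1) tends to $1$ for $t=o(n^{1/4})$, whereas (1.1) gives this for $t=o(n^{1/6})$.

(b) Every projection of the isotropic Euclidean ball has density proportional to $(1-t^2/(n+2))_+^{(n-1)/2}$. Its ratio tends to $e^{-\beta^4/4}$ at $t=\beta n^{1/4}$. The logarithm of the ratio is of order $-t^4/n$ for $n^{1/4}\le t\le c\sqrt n$, and the tail vanishes beyond $\sqrt{n+2}$. So the term $t^4/n$, the zone $o(n^{1/4})$ and the range $c\sqrt n$ are all optimal.

(c) Applying the theorem to marginals, one can choose $\theta$ in any given subspace of dimension at least $n/2$, after changing $c$ and $C$. Hence there are $\lfloor n/2\rfloor$ orthonormal directions satisfying (2.1).

**Corollary 2.3.** *Let $X^{(n)}$ be any sequence of isotropic log-concave vectors in $\mathbb R^n$, and let $Y_n=\langle X^{(n)},\theta^{(n)}\rangle$ with $\theta^{(n)}$ as in Theorem 2.1.*

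1. *If $a_n\to\infty$ and $a_n=o(\sqrt n)$, then $Y_n/a_n$ satisfies an LDP with speed $a_n^2$ and rate function $w^2/2$.*
2. *Every subsequence of $Y_n/\sqrt n$ has a further subsequence satisfying an LDP at speed $n$. Its rate function is good and convex, and $|I(w)-w^2/2|\le Cw^4$ for $|w|<c$.*

### 2.2. Quenched rate functions

Let $X^{(n)}$ be uniform on a convex body $K_n\subset\mathbb R^n$. Given a sequence $\theta=(\theta^{(n)})$ of unit vectors, put $W_n=\langle X^{(n)},\theta^{(n)}\rangle/\sqrt n$. Call $I$ the *quenched rate function* of $(K_n)$ if, for every law $\sigma$ on $\prod_n\mathbb S^{n-1}$ with uniform marginals and $\sigma$-a.e. $\theta$, the sequence $W_n$ satisfies an LDP with speed $n$ and good rate function $I$.

Let $\mathcal F$ be the set of even functions $f:\mathbb R\to[0,1]$ with $f(0)=1$ that, for some $b\in[0,\infty)$, are continuous and concave on $[-b,b]$ and vanish elsewhere.

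**Theorem 2.4.**

1. *A function $I$ is the quenched rate function of some sequence of convex bodies if and only if $e^{-I}\in\mathcal F$.*
2. *For every $f\in\mathcal F$, the function*
$$I_f(w)=-\tfrac12\log\max_{|s|\le b}\big(f(s)^2-(w-s)^2\big)_+$$
*is the quenched rate function of a sequence of isotropic convex bodies.*

The proof is given in Sect. 6.

**Remark 2.5.** The choice $f(s)=(1-s^2/a^2)_+^{1/2}$ gives $I_f(w)=-\frac12\log(1-w^2/(1+a^2))_+$, and the choice $f=\mathbf 1_{[-b,b]}$ gives a rate function that vanishes on $[-b,b]$. So for typical projections of isotropic bodies, $I''(0)$ can take any value in $[0,1]$. In the directions of Theorem 2.1, the rate function always agrees with $w^2/2$ to third order.

## 3. Cumulant estimates

**Theorem 3.1** (KLS inequality, [4, Theorem 1.1]). *If $Y$ is isotropic and log-concave in $\mathbb R^n$, then $\operatorname{Var}f(Y)\le C\,\mathbb E|\nabla f(Y)|^2$ for all locally Lipschitz $f$ with $\mathbb Ef(Y)^2<\infty$.*

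Write $\kappa_m$ for the $m$-th cumulant tensor of $Y$. Inserting a vector or a symmetric tensor into $\kappa_m$ means contraction. For a matrix $H$, let $H\cdot\kappa_3$ denote the action of $H$ on one index.

**Lemma 3.2.** *Let $Y$ be isotropic and log-concave. For all vectors $w$, symmetric matrices $M$ and symmetric $3$-tensors $T$,*
$$\operatorname{Var}\langle MY,Y\rangle\lesssim|M|^2,\qquad |\kappa_3(w,\cdot,\cdot)|+|\kappa_4(w,\cdot,\cdot,\cdot)|\lesssim|w|,$$
$$|M\cdot\kappa_3|+|\kappa_4(M,\cdot,\cdot)|\lesssim|M|,\qquad|\kappa_5(T,\cdot,\cdot)|\lesssim|T|.$$

*Proof.* Put $q_M=\langle MY,Y\rangle$ and $c_T=T(Y,Y,Y)-3\sum_{i,k}T_{iik}Y_k$. Theorem 3.1 gives $\operatorname{Var}q_M\lesssim|M|^2$. Since $\partial_kc_T=3(q_{T_k}-\mathbb Eq_{T_k})$ with $T_k=T(\cdot,\cdot,e_k)$, it also gives $\operatorname{Var}c_T\lesssim|T|^2$. The moment–cumulant formula yields
$$\operatorname{Cov}(q_M,\langle w,Y\rangle)=\kappa_3(M,w),\qquad\operatorname{Cov}(c_T,\langle w,Y\rangle)=\kappa_4(T,w),$$
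$$\operatorname{Cov}(q_M,q_{M'})=\kappa_4(M,M')+2\langle M,M'\rangle,\qquad\operatorname{Cov}(c_T,q_M)=\kappa_5(T,M)+6\langle T,M\cdot\kappa_3\rangle.$$
The bounds follow from Cauchy–Schwarz and duality, using $|M\cdot\kappa_3|^2=\sum_i|\kappa_3(Me_i,\cdot,\cdot)|^2$. ∎

Next let $Z$ be log-concave. At a point $z$ where its Laplace transform is finite, let $B$ be the covariance of the tilt. Let $\kappa_m$ be the cumulants of the tilt after centering and multiplying by $B^{-1/2}$. Define
$$D(z)=\log\det\frac{I+B}2-\frac12\log\det B,\qquad S(z)=|\kappa_3|^2,\qquad U=(B-I)(B+I)^{-1}.$$

**Lemma 3.3.** *We have $|U|^2\le2D$. There is a symmetric matrix $R=R(z)$ with $|R|\lesssim\sqrt n$ such that, for all $v$ and $w=B^{1/2}v$,*
$$\partial_v^2D\le\tfrac12|\kappa_3(w,\cdot,\cdot)|^2+\tfrac12\kappa_4(U,w,w),\qquad\partial_v^2S\le C|w|^2+\langle Rw,w\rangle.$$

*Proof.* If $B$ has eigenvalues $e^{2x_i}$, then $D=\sum\log\cosh x_i$ and $|U|^2=\sum\tanh^2x_i\le2D$.

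Put $H=\kappa_3(w,\cdot,\cdot)$ and $H_2=\kappa_4(w,w,\cdot,\cdot)$. Then $\partial_vB=B^{1/2}HB^{1/2}$ and $\partial_v^2B=B^{1/2}H_2B^{1/2}$. Hence
$$\partial_v^2D=\tfrac12\langle U,H_2\rangle+\tfrac12|H|^2-\operatorname{tr}\big[((I+B)^{-1}\partial_vB)^2\big],$$
and the last trace is nonnegative.

The function $S$ is the contraction of two copies of the third derivative of the log-Laplace transform against three copies of $B^{-1}$. Choose linear coordinates in which $B=I$ at $z$. The first two derivatives of $B^{-1}$ are then $-H$ and $2H^2-H_2$. With $N_{il}=\sum_{j,k}(\kappa_3)_{ijk}(\kappa_3)_{ljk}$,
$$\begin{aligned}\partial_v^2S={}&2\kappa_5(\kappa_3,w,w)-3\kappa_4(N,w,w)+2|\kappa_4(w,\cdot,\cdot,\cdot)|^2\\&-12\langle\kappa_4(w,\cdot,\cdot,\cdot),H\cdot\kappa_3\rangle+6\langle N,H^2\rangle+6\langle H\cdot_1\kappa_3,H\cdot_2\kappa_3\rangle,\end{aligned}$$
where the subscripts show the index on which $H$ acts. By Lemma 3.2, $\|N\|\lesssim1$ and $|N|+|\kappa_3|\lesssim\sqrt n$. So the first two terms define a matrix $R$ with $|R|\lesssim\sqrt n$, and the others are $O(|w|^2)$. ∎

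**Lemma 3.4.** *Let $n$ be large, and let $V\subset\mathbb R^n$ be a subspace of dimension at least $n/2$. Given at most $n$ symmetric operators on $V$, there is a unit vector $v\in V$ such that each operator $H$ among them satisfies*
$$|\langle Hv,v\rangle|\lesssim\frac{\|H\|_1+\|H\|\log n}{n}\lesssim\frac{|H|}{\sqrt n}.$$

*Proof.* Let $g$ be standard Gaussian in $V$, and let $H_+=(H^2)^{1/2}\ne0$. Since $(1-x)^{-1/2}\le e^x$ on $[0,\frac12]$,
$$\mathbb E\exp\frac{\langle H_+g,g\rangle}{4\|H\|}\le\exp\frac{\|H\|_1}{2\|H\|}.$$
Thus $|\langle Hg,g\rangle|\le2\|H\|_1+8\|H\|\log n$ with probability at least $1-n^{-2}$. With positive probability this holds for all the operators and $|g|^2\ge n/4$. Take $v=g/|g|$. ∎

## 4. Construction of the direction

Fix an isotropic log-concave $X$ in $\mathbb R^n$. We will choose absolute constants $C_1,\dots,C_5$ in this order, then a small $c_0>0$, and then assume that $n$ is large. Implied constants may depend on the $C_i$ already chosen, but not on $c_0$ or $n$.

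### 4.1. The admissible set

Put
$$\eta(t)=\frac1{\sqrt n}+\frac{(1+|t|)^2}n,\qquad\varepsilon(t)=(1+|t|)^2\eta(t).$$
The right side of (2.1) is of order $\varepsilon(t)$.

**The grids.** Let $s_0=0$ and $s_{j+1}=s_j+(1+s_j)\eta(s_j)$. Let $T$ be the first $s_j$ that is at least $c_0\sqrt n$, and let $\mathcal T=\{\pm s_j:s_j\le T\}$. Then $T\le2c_0\sqrt n$, we have $\eta\lesssim c_0^2$ on $[-T,T]$, and $\#\mathcal T\lesssim\sqrt n\log n$. Consecutive gaps of $\mathcal T$ are comparable, as are the values of $\varepsilon$ at consecutive points. The numbers $\delta_j=(1+s_j)^2/n$ satisfy $\delta_{j+1}\ge\delta_j+2\delta_j^2$, so $\sum_{t\in\mathcal T}t^4/n\lesssim c_0^2n$.

For $t\in\mathcal T\setminus\{0\}$, set $t_k=t/(-2)^k$ and $k_0=\lceil3\log_2n\rceil$. Let $\mathcal S$ be the set of all $t_k$ with $1\le k\le k_0$. With $d(s)=|s|(|s|+\log n)/\sqrt n$,
$$\sum_{s\in\mathcal S}d(s)^2\lesssim\sum_{t\in\mathcal T}\frac{t^4+\log^4n}{n}\lesssim c_0^2n. \tag{4.1}$$

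**An auxiliary vector.** Let $X_1,\dots,X_9$ be independent copies of $X$, and put
$$Z=(X_1+\dots+X_8-2X_9)/\sqrt{12}.$$
This vector is isotropic and log-concave, and its third cumulants vanish because $8+(-2)^3=0$. From now on $B(z),D(z),S(z)$ denote the quantities of Lemma 3.3 for $Z$ at the point $\sqrt{12}\,z$. Thus $D(0)=S(0)=0$ and
$$3B(z)=2A(z)+A(-2z). \tag{4.2}$$

**The constraints.** For $|\theta|\le1$, write $u=|\theta|^2$, $\tau=\sqrt{1-u}$ and $m_3(\theta)=\mathbb E\langle X,\theta\rangle^3$. With $g$ an independent standard Gaussian variable, put
$$G_t(\theta)=e^{t^2u/2-\Lambda(t\theta)}\,\frac{\mathbb P(\langle X,\theta\rangle+\tau g\ge t)}{\bar\Phi(t)}. \tag{4.3}$$
Let $\mathcal A$ be the set of $\theta$ with $|\theta|\le1$ and $\Lambda(\pm T\theta)<\infty$ such that

- **(A1)** $S(s\theta)\le C_1s^2u$ for $s\in\mathcal S$;
- **(A2)** $D(s\theta)\le C_2d(s)^2u$ for $s\in\mathcal S$;
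- **(A3)** $|m_3(\theta)|\le C_3u/\sqrt n$;
- **(A4)** $|\Lambda(t\theta)-t^2u/2-t^3m_3(\theta)/6|\le C_4\varepsilon(t)u$ for $t\in\mathcal T$;
- **(A5)** $|G_t(\pm\theta)-1|\le C_5(1+t)^2n^{-1/2}\big(1-(1-u)^{1/4}\big)$ for $t\in\mathcal T\cap[0,n^{1/4}]$.

Splitting absolute values, these are $m\lesssim\sqrt n\log^2n$ inequalities $f_i(\theta)\le b_i(u)$. Each $b_i$ is convex with $b_i'(0)>0$. The family of inequalities is invariant under $\theta\mapsto-\theta$, and $0\in\mathcal A$.

The $f_i$ are smooth on the open set $\{|\theta|<1,\ \Lambda(\pm T\theta)<\infty\}$. They are also continuous at points with $|\theta|=1$ and $\Lambda(\pm T\theta)<\infty$, since $\langle X,\theta\rangle$ has no atoms. As (A3) and (A4) bound $\Lambda(\pm T\theta)$, and $\Lambda$ is lower semicontinuous, $\mathcal A$ is compact.

### 4.2. Tilts along an admissible direction

**Lemma 4.1.** *Let $\theta\in\mathcal A$ with $u\ge\frac12$. Put $L(s)=\Lambda(s\theta)$ and $q(s)=us^2/2+m_3(\theta)s^3/6$. Then $|L(s)-q(s)|\lesssim\varepsilon(s)$ for $|s|\le T$, and*
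$$(1+\varepsilon(t))^{-1}\lesssim L''(t)\lesssim(1+\varepsilon(t))^2\qquad\text{for }|t|\le T/4.$$
*The implied constants do not depend on $C_5$.*

*Proof.* By (A3), $\frac14\le q''\le2$ on $[-T,T]$ when $c_0$ is small. So $e=L-q$ satisfies $e''\ge-2$.

Let $s\in[s_j,s_{j+1}]$. The convex function $e(x)+x^2$ lies below its chord over this interval. It lies above the extension of its chord over the preceding interval of $\mathcal T$. By (A4) and the comparability of gaps,
$$|e(s)|\lesssim\varepsilon(s_j)+(s_{j+1}-s_j)^2\lesssim\varepsilon(s).$$
Negative $s$ are treated in the same way.

Let $Y,Y'$ be independent copies of $\langle X,\theta\rangle$ under the tilt at $t\theta$. Then
$$\Delta(h):=L(t+h)+L(t-h)-2L(t)=\log\mathbb E\cosh(h(Y-Y')).$$
By (1.2) and Jensen's inequality, $\Delta(h)\le1$ if $h\sqrt{L''(t)}\le c$, and $\Delta(h)\ge ch\sqrt{L''(t)}-1$ for all $h>0$.

Let $e_0$ be the maximum of $|e(s)|$ over $|s|\le2|t|+10$. Then $e_0\lesssim\varepsilon(t)$, so $e_0\le(1+|t|)^2/16$ for small $c_0$. For $h\le|t|+10$,
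$$h^2/4-4e_0\le\Delta(h)\le2h^2+4e_0.$$
The choice $h=1$ gives the upper bound on $L''(t)$. The choice $h=4\sqrt{1+e_0}$ gives $\Delta(h)>1$, and hence the lower bound. ∎

### 4.3. One step

**Proposition 4.2.** *The constants can be chosen so that the following holds. Let $\theta\in\mathcal A$ with $u<1$, and let $V_0$ be a subspace of codimension at most $n/4$. Then there is a unit vector $v\in V_0$, orthogonal to $\theta$, such that*
$$\partial_vf_i(\theta)=0\quad\text{and}\quad\partial_v^2f_i(\theta)\le b_i'(u)\qquad\text{for all }i.$$

*Proof.* Let $V$ consist of the vectors in $V_0$ that are orthogonal to

- $\theta$ and all the gradients $\nabla f_i(\theta)$;
- the means $a(t\theta)$, $t\in\mathcal T$;
- all eigenvectors of $B(s\theta)$, $s\in\mathcal S$, with eigenvalue greater than $2$.

Each such eigenvalue contributes at least $1/9$ to $|U|^2$, so $B(s\theta)$ has at most $18D(s\theta)$ of them. By (A2) and (4.1), $V$ has codimension at most $n/4+o(n)+O(C_2c_0^2n)\le n/2$.

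Let $P$ be the orthogonal projection onto $V$. For an eigenvalue $\lambda\le2$ we have $|\lambda-1|\le3|\lambda-1|/(\lambda+1)$. Therefore
$$PB(s\theta)P\le2P,\qquad|P(B(s\theta)-I)P|^2\le18D(s\theta)\qquad(s\in\mathcal S). \tag{4.4}$$
By (4.2) with $z=t_1\theta$, also $PA(t\theta)P\le6P$ for $t\in\mathcal T$.

We choose $v$ by Lemma 3.4, applied to all the quadratic forms on $V$ that occur below. There are fewer than $n$ of them, and they depend only on $\theta$ and $V$. The first derivatives vanish by the definition of $V$, so it remains to bound the second derivatives.

*Constraint (A1).* By Lemma 3.3 and (4.4), $\partial_v^2[S(s\theta)]\lesssim s^2$. This fixes $C_1$.

*Constraint (A2).* Let $w=B(s\theta)^{1/2}v$. On $V$, the nonnegative form $v\mapsto|\kappa_3(w,\cdot,\cdot)|^2$ has operator norm $O(1)$ and trace at most $2S(s\theta)\lesssim s^2$. The form $v\mapsto\kappa_4(U,w,w)$ has Hilbert–Schmidt norm $O(|U|)$, which is $O(\sqrt{C_2}\,d(s))$. Thus
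$$\partial_v^2[D(s\theta)]\lesssim s^2\Big(\frac{s^2+\log n}n+\frac{\sqrt{C_2}\,d(s)}{\sqrt n}\Big)\lesssim(1+\sqrt{C_2})\,d(s)^2.$$
This is at most $C_2d(s)^2$ when $C_2$ is large.

*Constraint (A3).* The Hessian of $m_3$ is $6\Gamma$, where $\Gamma=\mathbb E[\langle X,\theta\rangle X\otimes X]$. Lemma 3.2 gives $|\Gamma|\lesssim1$, so $|\langle\Gamma v,v\rangle|\lesssim n^{-1/2}$. This fixes $C_3$.

*Constraint (A4).* Put $M_s=A(s\theta)-I$. The function in (A4) has Hessian $t^2(M_t-t\Gamma)$, which vanishes for $t=0$. For $t\ne0$, identity (4.2) telescopes to
$$\frac{M_t}t-\frac{M_{t_{k_0}}}{t_{k_0}}=3\sum_{k=1}^{k_0}\frac{B(t_k\theta)-I}{t_{k-1}}.$$
For $|s|\le c$, the entries of $\partial_s^2M_s$ are joint fourth cumulants of $X_i,X_j,\langle X,\theta\rangle,\langle X,\theta\rangle$ under the tilt at $s\theta$. They are $O(1)$ by (1.2) and Hölder's inequality. So $|M_s/s-\Gamma|\lesssim n|s|$, and we apply this at $s=t_{k_0}$, where $|s|\le n^{-2}$. With (4.4) and (A2),
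$$|P(M_t-t\Gamma)P|\lesssim\frac{|t|}n+|t|\sum_{k=1}^{k_0}\frac{|t_k|+\log n}{\sqrt n}\lesssim1+\frac{t^2}{\sqrt n}\le\sqrt n\,\eta(t).$$
Hence $|\langle(M_t-t\Gamma)v,v\rangle|\lesssim\eta(t)$, which fixes $C_4$. Combining this with the bound on $\langle\Gamma v,v\rangle$ gives
$$|\langle M_tv,v\rangle|\lesssim(1+|t|)/\sqrt n. \tag{4.5}$$

*Constraint (A5).* By symmetry it suffices to treat $G_t(\theta)$. Let $\mathbb E_t$ denote expectation under the tilt at $t\theta$, and let $\xi=\langle X,\theta\rangle-tu$. Define
$$r=\frac{\varphi(t)}{\bar\Phi(t)}\le1+t,\qquad j(x)=\frac{e^{-x^2/(2\tau^2)}}{\tau},\qquad\psi(x)=e^{-tx-t^2u/2}\,\frac{\bar\Phi(t\tau-x/\tau)}{\bar\Phi(t)}.$$
Then $G_t(\theta)=\mathbb E_t\psi(\xi)$. Differentiation gives $\psi'+t\psi=rj$, so $\psi(x)=r\int_0^\infty e^{-ty}j(x-y)\,dy$. Put
$$\omega=\Big(\frac d{dx}+t\Big)^2\psi=r(j'+tj).$$

The function $\gamma(y,u)=\bar\Phi((t-y)/\tau)$ satisfies $\partial_u\gamma=-\frac12\partial_y^2\gamma$ and
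$$\partial_y^2\gamma=\bar\Phi(t)e^{ty-t^2u/2}\,\omega(y-tu).$$
Since $v\perp\theta$, the probability in (4.3) therefore has second derivative $\mathbb E[(\langle X,v\rangle^2-1)\partial_y^2\gamma]$ along $v$. Since also $v\perp a(t\theta)$, the exponent in (4.3) has first derivative $0$ and second derivative $-t^2\langle M_tv,v\rangle$. It follows that
$$\partial_v^2G_t=\operatorname{Cov}_t\big(\langle X,v\rangle^2,\omega(\xi)\big)+\langle M_tv,v\rangle\,\mathbb E_t[(\omega-t^2\psi)(\xi)]. \tag{4.6}$$

If $u\ge\frac12$, Lemma 4.1 and (1.2) bound the density of $\xi$ by an absolute constant, because $\varepsilon(t)\lesssim1$. If $u<\frac12$, then $\tau^2>\frac12$. In both cases,
$$\mathbb E_te^{-\xi^2/(2\tau^2)}\lesssim\tau,\qquad\sup_y\mathbb E_t|j'(\xi-y)|\lesssim\tau^{-1}.$$
Since $|\omega(x)|\lesssim(1+t)^2\tau^{-2}e^{-x^2/(4\tau^2)}$, the first bound gives $(\mathbb E_t\omega(\xi)^2)^{1/2}\lesssim(1+t)^2\tau^{-3/2}$. Since $\omega-t^2\psi=rj'+t\psi'$, the second bound and the integral formula for $\psi$ give $|\mathbb E_t[(\omega-t^2\psi)(\xi)]|\lesssim(1+t)/\tau$.

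For symmetric $M=PMP$, we have $Ma(t\theta)=0$ and $PA(t\theta)P\le6P$. Lemma 3.2 then gives $\operatorname{Var}_t\langle MX,X\rangle\lesssim|M|^2$. By duality, the covariance in (4.6), as a form on $V$, has Hilbert–Schmidt norm $O((1+t)^2\tau^{-3/2})$. Lemma 3.4 and (4.5) now yield
$$|\partial_v^2G_t|\lesssim(1+t)^2n^{-1/2}\tau^{-3/2}.$$
The derivative of $1-(1-u)^{1/4}$ is $\frac14\tau^{-3/2}$, so this fixes $C_5$. ∎

### 4.4. Reaching the sphere with zero third moment

**Proposition 4.3.** *There is $\theta\in\mathcal A$ with $|\theta|=1$ and $m_3(\theta)=0$.*

*Proof.* Call a level $u$ *reached* if $\mathcal A\cap\{|\theta|^2=u\}$ contains a continuous path from some point to its negative. The constant path shows that $0$ is reached. Since $m_3$ is odd, it vanishes somewhere on each such path. By compactness, it suffices to show that every $u_1\in(0,1)$ is reached.

Put $F_i(\theta)=f_i(\theta)-b_i(|\theta|^2)$ and $\beta=\min_ib_i'(0)>0$. The vector of Proposition 4.2 satisfies $\partial_vF_i=0$ and $\partial_v^2F_i\le-\beta$ for all $i$. Given $h>0$, call a unit vector $v\perp\theta$ *good at $\theta$* if
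$$|\partial_vF_i(\theta)|<\beta h/8\quad\text{and}\quad\partial_v^2F_i(\theta)<-\beta/2\qquad\text{for all }i.$$
The set $\mathcal A\cap\{|\theta|^2\le u_1\}$ is compact. By Taylor's formula, for all small $h$ we have $\theta+hv\in\mathcal A$ whenever $\theta$ lies in this set and $v$ is good at $\theta$. Fix such an $h$ with $u_1/h^2$ an integer.

The good vectors at $\theta$ form a nonempty path-connected set. To see this, let $v,v'$ be good. Let $V_0$ be the subspace orthogonal to $v$, $v'$ and all the vectors $\nabla^2F_i(\theta)v$ and $\nabla^2F_i(\theta)v'$. Its codimension is at most $2m+2\le n/4$, so Proposition 4.2 supplies $v''\in V_0$. Along the arc $\cos\alpha\,v+\sin\alpha\,v''$, $0\le\alpha\le\pi/2$, the first derivative of each $F_i$ does not increase in absolute value. The second derivative is a convex combination of its values at $v$ and $v''$. So the whole arc is good, and so is the arc from $v'$ to $v''$.

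Now let $(\theta(s))_{0\le s\le1}$ be a path at a level $u<u_1$ with $\theta(1)=-\theta(0)$. Let $\mathcal E$ be the set of pairs $(s,v)$ with $v$ good at $\theta(s)$. Goodness is an open condition. Projecting $v$ onto $\theta(s')^\perp$ and normalizing therefore extends any pair to a continuous section for $s'$ near $s$. As the fibers are nonempty and path-connected, $\mathcal E$ is path-connected.

Let $v_0$ be good at $\theta(0)$. By symmetry, $-v_0$ is good at $\theta(1)$. Take a path in $\mathcal E$ from $(0,v_0)$ to $(1,-v_0)$. Its image under $(s,v)\mapsto\theta(s)+hv$ lies in $\mathcal A$ at level $u+h^2$ and joins two antipodal points. Starting from $0$, we reach $u_1$ in $u_1/h^2$ steps. ∎

## 5. Tails in the constructed direction

*Proof of Theorem 2.1.* For bounded $n$, the theorem follows from (1.2) after decreasing $c$ and increasing $C$. For large $n$, take $\theta$ from Proposition 4.3, and put $Y=\langle X,\theta\rangle$ and $L(s)=\Lambda(s\theta)$. Lemma 4.1 gives
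$$L(s)=s^2/2+O(\varepsilon(s)),\qquad|s|\le T. \tag{5.1}$$
We show that $\mathbb P(Y\ge t)=\bar\Phi(t)e^{O(\varepsilon(t))}$ for $0\le t\le T/8$. The same argument applies to $-\theta$. Let $c_1$ be a small absolute constant.

*Case 1: $\varepsilon(t)\le c_1$.* Let $t\in[s_j,s_{j+1}]$. Then $\varepsilon(s_{j+1})\lesssim c_1$, so $s_{j+1}\le n^{1/4}$. At $s=s_j$ and $s=s_{j+1}$, (A5) and (5.1) give
$$\frac{\mathbb P(Y\ge s)}{\bar\Phi(s)}=e^{L(s)-s^2/2}G_s(\theta)=e^{O(\varepsilon(t))}.$$
Moreover,
$$\log\frac{\bar\Phi(s_j)}{\bar\Phi(s_{j+1})}\le(1+s_{j+1})(s_{j+1}-s_j)\lesssim\varepsilon(t).$$
The claim follows by monotonicity of the tails.

*Case 2: $\varepsilon(t)>c_1$.* Here $t\ge1$ and $\bar\Phi(t)\asymp t^{-1}e^{-t^2/2}$. Constant factors and powers of $1+\varepsilon(t)$ can be absorbed into $e^{O(\varepsilon(t))}$. If $p_s$ is the density of $Y$ under the tilt at $s\theta$, then
$$\mathbb P(Y\ge t)=e^{L(s)-st}\int_0^\infty e^{-sx}p_s(t+x)\,dx. \tag{5.2}$$

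For the upper bound take $s=t$. By (1.2) and Lemma 4.1, $\sup p_t\lesssim\sqrt{1+\varepsilon(t)}$. So (5.1) and (5.2) give $\mathbb P(Y\ge t)\le\bar\Phi(t)e^{O(\varepsilon(t))}$.

For the lower bound, the error in (5.1) is at most $t^2/100$ on $[0,2t]$ when $c_0$ is small. Convexity then gives $L'(t/2)<t<L'(2t)$. Choose $s\in[t/2,2t]$ with $L'(s)=t$, so that $p_s$ has mean $t$. By (1.2) and Lemma 4.1, the integral in (5.2) is at least
$$\frac{c}{1+s\sqrt{L''(s)}}\gtrsim\frac1{t(1+\varepsilon(t))}.$$
Finally, $L(s)-st\ge s^2/2-st-O(\varepsilon(t))\ge-t^2/2-O(\varepsilon(t))$. ∎

*Proof of Corollary 2.3.* For $w>0$, (2.1) gives $a_n^{-2}\log\mathbb P(\pm Y_n\ge wa_n)\to-w^2/2$. This implies part 1, since $w^2/2$ is continuous and strictly increasing in $w>0$.

For part 2, the function $t\mapsto\log\mathbb P(\pm Y_n\ge t)$ is concave. So (2.1), applied at a small multiple of $\sqrt n$, shows that $Y_n/\sqrt n$ is exponentially tight. Subsequential LDPs with good rate functions then exist by [9, Lemma 4.1.23]. The rate function is convex because the laws are log-concave, and $I(0)=0$. It is therefore monotone on each half-line, and (2.1) at $t=|w|\sqrt n$ gives the stated bound. ∎

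## 6. The quenched rate functions

### 6.1. Necessity

Suppose that $I$ is the quenched rate function of $(K_n)$, and put $f=e^{-I}$. The product law $\sigma$ is invariant under $\theta\mapsto-\theta$. Hence the LDP holds for some $\theta$ and also for $-\theta$, so $I$ is even.

If $J,J'$ are intervals to which $W_n$ gives positive probability, the Brunn–Minkowski inequality yields
$$\mathbb P(W_n\in(1-\lambda)J+\lambda J')^{1/n}\ge(1-\lambda)\mathbb P(W_n\in J)^{1/n}+\lambda\mathbb P(W_n\in J')^{1/n}.$$
Let $n\to\infty$, and then shrink the intervals to points. We find that $\{f>0\}$ is an interval on which $f$ is concave. Since $\inf I=0$, we have $f(0)=1$. The interval is bounded, for otherwise $f\equiv1$ and $I$ is not good. Upper semicontinuity gives continuity of $f$ on its closure. Thus $f\in\mathcal F$.

### 6.2. Construction

We first build a polytope that is wide in typical directions but has small covering numbers. Let $k=\lceil\sqrt n\rceil$ and
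$$Q_n=\alpha_n\Big\{x:\max_i|x_i|\le1,\ \sum_i|x_i|\le k\Big\}.$$
Its support function $h_n(\theta)$ is $\alpha_n$ times the sum of the $k$ largest $|\theta_i|$. Choose $\alpha_n$ so that the spherical mean of $h_n$ is $\sqrt n$. Splitting the coordinates into $k$ blocks shows that the mean of this sum is at least $ck\sqrt{(\log n)/n}$. Hence $\alpha_nk\lesssim n/\sqrt{\log n}$, and $h_n$ has Lipschitz constant $O(n^{3/4})$. By concentration on the sphere, $|h_n/\sqrt n-1|>\delta$ has probability at most $2e^{-c\delta^2\sqrt n}$. So for every $\sigma$ with uniform marginals, the Borel–Cantelli lemma gives
$$h_n(\theta^{(n)})/\sqrt n\to1\qquad\sigma\text{-a.s.} \tag{6.1}$$

Fix $f\in\mathcal F$, and let $\beta_n=(\log n)^{-1/4}$. Take $\rho=\beta_n$ for part 1 and $\rho=1$ for part 2. Let $\mathbb B$ be the Euclidean ball of radius $\rho\sqrt n$, and define
$$K_n=\bigcup_{0\le s\le b}\big(sQ_n+f(s)\mathbb B\big).$$
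This is a convex body because $f$ is continuous and concave on $[0,b]$.

Round the coordinates of $x\in sQ_n$ towards zero to multiples of $\beta_n$. The result remains in $sQ_n$, and the squared error is at most $\beta_n\sum_i|x_i|=O(b\beta_n^3n)=o(\rho^2n)$. The rounded points are $\beta_n$ times integer vectors of $\ell^1$ norm $O(b\beta_nn)$, so there are $e^{o(n)}$ of them. Since $f$ is nonincreasing on $[0,b]$, the body $K_n$ is covered by $e^{o(n)}$ balls
$$z+(f(s_z)+o(1))\mathbb B,\qquad z\in s_zQ_n,\quad s_z\in[0,b], \tag{6.2}$$
where $s_z$ is the least $s\ge0$ with $z\in sQ_n$. As $\mathbb B\subset K_n$, it follows that $\operatorname{vol}K_n=e^{o(n)}\operatorname{vol}\mathbb B$.

### 6.3. The LDP

Fix $\theta$ satisfying (6.1). Let $F=f$ in part 1 and $F=e^{-I_f}$ in part 2. We claim that for all $w\ge0$ and $\delta>0$,
$$\limsup_n\mathbb P(W_n\ge w)^{1/n}\le F(w),\qquad\liminf_n\mathbb P(|W_n-w|<\delta)^{1/n}\ge F(w). \tag{6.3}$$

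For the upper bound, the centers in (6.2) satisfy $\langle z,\theta^{(n)}\rangle/\sqrt n\le s_z+o(1)$. When $\rho\to0$, only balls with $s_z\ge w-o(1)$ meet the half-space $\{\langle x,\theta^{(n)}\rangle\ge w\sqrt n\}$. This gives the bound $f(w)$. When $\rho=1$, the part of each ball in the half-space lies in a ball of squared radius
$$n\big(f(s_z)^2-(w-s_z)_+^2+o(1)\big)_+.$$
Since $f$ is nonincreasing on $[0,b]$, maximizing over $s_z$ gives the bound $e^{-I_f(w)}$.

For the lower bound, let $y_n\in Q_n$ maximize $\langle y,\theta^{(n)}\rangle$. For $|s|\le b$, the body $K_n$ contains the ball $sy_n+f(s)\mathbb B$, whose center projects to $(s+o(1))\sqrt n$. When $\rho\to0$, take $s=w$; the whole ball then lies in the slab in (6.3) for large $n$. When $\rho=1$, its intersection with the slab has volume at least $(f(s)^2-(w-s)^2)_+^{n/2}e^{-o(n)}\operatorname{vol}\mathbb B$, and we maximize over $s$. This proves (6.3).

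The law of $W_n$ is symmetric. The function $F$ is even, upper semicontinuous, compactly supported and nonincreasing on $[0,\infty)$. So (6.3) gives the LDP with good rate function $-\log F$.

It remains to check isotropy in part 2. The body $K_n$ is invariant under signed permutations, so it is centered with covariance $\lambda_n^2I$ for some $\lambda_n>0$. Balls minimize the second moment at given volume, and $\mathbb B\subset K_n$, so $\lambda_n^2\ge n/(n+2)$. On the other hand,
$$\mathbb P(|X^{(n)}|\le\sqrt n)=\frac{\operatorname{vol}\mathbb B}{\operatorname{vol}K_n}=e^{-o(n)}.$$
By [6], every isotropic log-concave vector $Y$ in $\mathbb R^n$ satisfies $\mathbb P(|Y|\le(1-\delta)\sqrt n)\le e^{-c\delta^2n}$ for $0<\delta<c$. Hence $\lambda_n\to1$. The isotropic bodies $K_n/\lambda_n$ therefore have the same quenched rate function. This completes the proof of Theorem 2.4. ∎

## 7. Open questions

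The bound (2.1) is optimal for $t\ge n^{1/4}$. For bounded $t$ it is weaker than the rate $1/n$ known for typical directions [18]. We expect that some direction achieves the error $O((1+t^4)/n)$ on the whole range, but the argument above does not prove this.

Theorem 2.4 characterizes the quenched rate functions of general convex bodies. For isotropic bodies it gives only a sufficient condition, and the exact class remains unknown.
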